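\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hmargin=2.7cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[QED beyond the Ehrenfest time]{Classical motion of charges in non-relativistic QED beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ extended charges of strength $\eps$, minimally coupled to the quantized Maxwell field, and prove two statements.
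\begin{itemize}
\item Suppose that the charges are small and that they move in a bounded region, apart from each other and slower than light. Then the Pauli--Fierz dynamics is described on $[0,T]$ by the Newton--Maxwell equation with a random zero-point field, with an error $O(\hbar^{1/2}\eps^{-3}T^{3N+6})$ in trace norm and total variation. The classical motion may be chaotic.
\item If $\eps\ll\hbar^{1/6}$, this description can fail already at time $\frac16\log(1/\hbar)$.
\end{itemize}
No dipole or Markov approximation is made. The proof conditions the wave function on observables of the outgoing radiation, which record the power sums of the positions of the charges on null planes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A narrow wave packet follows a classical trajectory as long as it stays narrow. If the trajectory is unstable, the packet spreads exponentially. The usual semiclassical estimates then stop at the Ehrenfest time, which is of order $\log(1/\hbar)$ \cite{Hepp,CR,BR}. This time is short even for macroscopic bodies, so these estimates do not explain why chaotic motion looks classical. Zurek and Paz \cite{ZP}, see also \cite{HSZ}, proposed that the environment restores the correspondence, at the level of probability distributions, for much longer times.

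Their prediction has been proved when the environment is modelled by a Lindblad equation. Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} showed that Lindblad and Fokker--Planck evolutions stay close for times that are a negative power of $\hbar$, if the diffusion constant satisfies $D\gg\hbar^{4/3}$. Related estimates are due to Galkowski and Zworski \cite{GZ} and to Li \cite{Li}. In these works irreversibility and loss of memory are built into the equation. The one environment that a charged body always has is the electromagnetic field. It evolves unitarily, has memory, couples nonlinearly to the positions, and may be in its vacuum state. To our knowledge it has been open whether this field alone keeps unstable charges classical beyond the Ehrenfest time.

\medskip

We answer this question in the Pauli--Fierz model \cite{Spohn}, for any number of small charges that remain separated. Theorem \ref{thm:main} gives an error that is polynomial in time, with no assumption of stability. The classical theory that appears is the Newton--Maxwell equation with a Gaussian initial field having the vacuum covariance, known as stochastic electrodynamics \cite{Marshall,Boyer}. The estimate is effective when the charge $\eps$ is large compared with $\hbar^{1/6}$, and Theorem \ref{thm:sharp} shows that this exponent cannot be improved.

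\medskip

The proof has two parts. The first is classical. We find linear observables of the field that no longer change after a given time, and whose final values are smoothed versions of the sums $\sum_ie_i\lambda_i^m$, $1\le m\le N$. Here $\lambda_i\in\C$ is the transverse position at which the $i$-th charge crosses a null plane. Polynomial interpolation then shows that no small displacement of the charges can go unrecorded. In the second part we decompose the wave function according to the values of these observables. Each component is close to a Gaussian, and it stays narrow because of the first part.

Several ingredients are borrowed. The propagation of Gaussians by a quadratic approximation of the Hamiltonian is due to Hepp and Hagedorn \cite{Hepp,Hag}. The use of one mixture of Gaussians to approximate both the quantum and the classical state comes from \cite{HRR1,HRR2}. Conditioning on commuting output observables is the principle of quantum filtering \cite{Bel}. That continuous observation can localize a chaotic system was argued in \cite{BHJ}. The new points are the construction of the records in the Maxwell field, the estimate of Proposition \ref{prop:obs}, and their use for the exact unitary dynamics.

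For the classical limit of the Pauli--Fierz model on bounded time intervals we refer to \cite{Kn,JL} and the references given there. The limit is then the deterministic Newton--Maxwell equation.

\medskip

The remainder of the introduction fixes the setting and states the results. Section \ref{sec:NM} treats the classical equation and its truncation to finitely many modes. Section \ref{sec:rec} constructs the records. Section \ref{sec:gauss} builds the approximate state and estimates its quantum and classical errors. The main results are proved in Section \ref{sec:proofs}. Appendix \ref{app} collects the facts on Gaussians that we use.

\bigskip
{\bf Notations and main results:}
The speed of light is $1$. There are $N\ge1$ spinless, distinguishable particles in $\R^3$, with masses $m_i>0$ and charge densities $\eps e_i\varphi$. Here $e_i\in\R\setminus\{0\}$ and $0<\eps\le1$. The function $\varphi\in C_c^\infty(\R^3)$ is radial, nonnegative, of integral one, and supported in $\{|x|\le r\}$.

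Let $\Pi_\xi$ be the orthogonal projection onto $\xi^\perp$, and let
$\mathfrak h=\{\alpha\in L^2(\R^3,\C^3):\xi\cdot\alpha(\xi)=0\}$. Scalar products are antilinear in the first argument. With $\hat\varphi(\xi)=\int\varphi(x) e^{-\ii x\cdot\xi}\dd x$ and the standard basis $(\mathbf e_\nu)$ of $\R^3$, put
\[
g^\nu_{t,x}(\xi)=\frac{\hat\varphi(\xi)\,e^{\ii(t|\xi|-x\cdot\xi)}}{(2\pi)^{3/2}\sqrt{2|\xi|}}\,\Pi_\xi\mathbf e_\nu ,
\qquad
A^\nu_\alpha(t,x)=2\re\langle g^\nu_{t,x},\alpha\rangle .
\]
Thus $A_\alpha$ is the convolution with $\varphi$ of the divergence-free wave of amplitude $\alpha\in\mathfrak h$. All derivatives of $(t,x)\mapsto g^\nu_{t,x}$ are bounded in $\mathfrak h$, and $\sum_\nu\partial_{x^\nu}g^\nu_{t,x}=0$.

\subsubsection*{Pauli--Fierz dynamics:}
On the symmetric Fock space $\Gamma_{\rm s}(\mathfrak h)$, with vacuum $\Omega$, we use the relations $[a(f),a^*(g)]=\hbar\langle f,g\rangle$. Let $\hat A^\nu(t,x)=a(g^\nu_{t,x})+a^*(g^\nu_{t,x})$ and $H_{\rm f}=\int|\xi|\,a^*(\xi)\cdot a(\xi)\,\dd\xi$. The Hamiltonian on $\mathscr H=L^2(\R^{3N})\otimes\Gamma_{\rm s}(\mathfrak h)$ is
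\begin{equation}\label{eq:PF}
H(t)=\sum_{i=1}^N\frac1{2m_i}\big(\hat p_i-\eps e_i\hat A(0,q_i)\big)^2+V(t,q)+H_{\rm f},\qquad \hat p_i=-\ii\hbar\nabla_{q_i}.
\end{equation}
The real potential $V\in C_b^\infty(\R\times\R^{3N})$ contains the smeared Coulomb interaction and any other forces.

By \cite{Hir}, $H(t)$ is self-adjoint on the domain of $H_0=\hat p^2+H_{\rm f}$. Since $H(t)-H(0)$ is bounded and smooth in $t$, there is a unitary propagator that preserves this domain and gives $C^1$ solutions on it \cite[Ch.~5]{Pazy}. We fix $(q^0,p^0)\in\R^{6N}$ and let $\Psi(t)$ solve $\ii\hbar\dot\Psi=H(t)\Psi$ with
\[
\Psi(0)=(\pi\hbar)^{-3N/4}e^{-|q-q^0|^2/2\hbar+\ii p^0\cdot q/\hbar}\otimes\Omega .
\]
The state of the particles is $\varrho_t=\Tr_{\Gamma_{\rm s}(\mathfrak h)}|\Psi(t)\rangle\langle\Psi(t)|$.

\subsubsection*{Newton--Maxwell equation with zero-point field:}
Let $G^{\nu\nu'}(t-s,x-x')=2\re\langle g^\nu_{t,x},\ii g^{\nu'}_{s,x'}\rangle$. A path with positions $q_i$ and velocities $v_i$ generates the vector potential
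\[
A^{\rm ret}(t,x)=\eps\sum_je_j\int_0^tG\big(t-s,x-q_j(s)\big)v_j(s)\,\dd s .
\]
Let $Z$ be the smooth stationary centered Gaussian field with
$\E\, Z^\nu(t,x)Z^{\nu'}(s,x')=\hbar\re\langle g^\nu_{t,x},g^{\nu'}_{s,x'}\rangle$.
The classical equation is
\begin{equation}\label{eq:SED}
\begin{gathered}
\dot q_i=v_i=\frac{p_i-\eps e_iA(t,q_i)}{m_i},\qquad
\dot p_i=-\nabla_{q_i}V(t,q)+\eps e_i\sum_\nu v_i^\nu\nabla A^\nu(t,q_i),\\
A=Z+A^{\rm ret}.
\end{gathered}
\end{equation}
The initial value $(q,p)(0)$ is independent of $Z$ and normal, with mean $(q^0,p^0)$ and covariance $\frac\hbar2\mathrm{Id}$. Solutions are almost surely global (Lemma \ref{lem:energy}). We write $f_t$ for the law of $(q,p)(t)$.

\begin{defn}[Pseudo-trajectories]
A pseudo-trajectory is a right-continuous, piecewise $C^1$ path $(q,v)$ on an interval $[0,t_*]$, with finitely many jumps and with $\dot q=v$ between them. Define $F_i$ by
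\begin{equation}\label{eq:lorentz}
m_i\dot v_i=-\nabla_{q_i}V+\eps e_i\big(-\partial_tA^{\rm ret}+v_i\times\curl A^{\rm ret}\big)(t,q_i)+F_i .
\end{equation}
The \emph{defect} of the path is the sum of $\int_0^{t_*}|F|\,\dd t$, the sizes of the jumps, and $|(q,v)(0)-(q^0,v^0)|$, where $v_i^0=p_i^0/m_i$.
\end{defn}

\subsubsection*{Main results:}
For $0<\kappa<1$ let $R=1/\kappa$ and
\[
\K=\K_\kappa=\big\{(q,v):\ |q_i|\le R,\ \ |v_i|\le1-\kappa\ \text{ for all }i,\quad |q_i-q_j|\ge\kappa\ \text{ for all }i\ne j\big\}.
\]
Given $T\ge1$, we assume
\begin{gather}
\|\nabla_q^jV\|_\infty\le1/\kappa\quad\text{for }j=1,2,3,\tag{$A_0$}\label{A0}\\
\text{every pseudo-trajectory with $t_*\le T$ and defect at most $\kappa\eps^2$ stays in $\K$.}\tag{$A_1$}\label{A1}
\end{gather}
The second condition concerns only the classical system, and it puts no restriction on Lyapunov exponents. For static potentials it follows from an energy condition.

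\begin{prop}[Energy criterion]\label{prop:energy}
Let $V$ be independent of time and satisfy \eqref{A0}. Put $E(q,v)=\frac12\sum_im_i|v_i|^2+V(q)$, and suppose that $\{E\le E(q^0,v^0)+\mu\eps^2\}\subset\K_\kappa$ for some $\mu>0$. Then \eqref{A0} and \eqref{A1} hold for every $T$, with $\kappa$ replaced by a positive number that depends only on $\kappa$, $\mu$, $N$ and the masses.
\end{prop}

A \emph{Gaussian state} is a density matrix $\Gamma$ on $L^2(\R^{3N})$ whose Wigner function $W_\Gamma$ is a normal probability density.

\begin{thm}[Correspondence for polynomial times]\label{thm:main}
Fix $N$, $(m_i)$, $(e_i)$ and $\kappa$. There is $r_0>0$ such that for every $\varphi$ with $r\le r_0$ there are $\eps_0,C>0$ with the following property. Let $0<\hbar\le1$, $0<\eps\le\eps_0$ and $T\ge1$, and assume \eqref{A0} and \eqref{A1}. Then for every $t\in[0,T]$ there is a positive measure $\mathsf m_t$ on Gaussian states, of mass at most one, such that
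\begin{equation}\label{eq:main}
\Big\|\varrho_t-\int\Gamma\,\dd\mathsf m_t(\Gamma)\Big\|_{\rm tr}+\Big\|f_t-\int W_\Gamma\,\dd\mathsf m_t(\Gamma)\Big\|_{\rm TV}\le C\,\hbar^{1/2}\eps^{-3}\,T^{3N+6}.
\end{equation}
In particular, for every bounded Borel function $b(q,p)$ whose Weyl quantization $b^w$ is bounded,
\begin{equation}\label{eq:obs}
\Big|\Tr[\varrho_t\,b^w]-\int b\,\dd f_t\Big|\le C\,\hbar^{1/2}\eps^{-3}\,T^{3N+6}\max\big(\|b\|_\infty,\|b^w\|\big).
\end{equation}
\end{thm}

\begin{thm}[Threshold for the charge]\label{thm:sharp}
Let $N=m_1=e_1=1$ and $(q^0,p^0)=0$. There is a potential $V$, satisfying the hypotheses of Proposition \ref{prop:energy} with $\kappa,\mu$ independent of $\eps$, for which the following holds. Let $T=\frac16\log(1/\hbar)$ and $\eps=o(\hbar^{1/6})$. Then there are symbols $b_\hbar$ with $\|b_\hbar\|_\infty=\|b_\hbar^w\|=1$ such that $\Tr[\varrho_Tb_\hbar^w]-\int b_\hbar\,\dd f_T$ has a nonzero limit as $\hbar\to0$.
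\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item No smoothness of $b$ is required. For instance, the quantum and classical laws of the positions are close in total variation.
\item For $\eps=\eps_0\hbar^a$ with $0\le a<1/6$, the error tends to zero when $T\ll\hbar^{-(1-6a)/(6N+12)}$. For small $a$ this includes times equal to any prescribed power of $1/\eps$.
\item The hypotheses hold for like charges in a trap. Take $V=\eps^2\big(\sum_iU(q_i)+V_{\rm C}\big)$, where $V_{\rm C}=\sum_{i<j}e_ie_j\,(\varphi*\varphi*\frac1{4\pi|\cdot|})(q_i-q_j)$ and the smooth function $U\ge0$ equals a constant $U_\infty$ outside a ball. Let $E(q^0,v^0)\le\eps^2(U_\infty-2\mu)$. On the sublevel set of Proposition \ref{prop:energy}, the positions lie in that ball and the velocities are $O(\eps)$. Since $\varphi*\varphi*|\cdot|^{-1}\ge1/\max(|\cdot|,2r)$, the charges are also uniformly separated once $r$ is small. So one $\kappa$ works for all small $r$ and all $\eps$ small in terms of $\varphi$.
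\item By linearity, Theorem \ref{thm:main} extends to mixtures of the initial states above. We do not claim that the power of $T$ is optimal, and we do not treat overlapping charges.
\end{enumerate}
\end{remark}

Below, $C_0$ denotes constants that depend only on $N$, $(m_i)$, $(e_i)$ and $\kappa$. Constants $C$ may also depend on $\varphi$. Neither depends on $\hbar$, $\eps$, $T$ or the truncation introduced in Section \ref{sec:trunc}.

\section{Newton--Maxwell equation with zero-point field}\label{sec:NM}

We first show that the field has a finite memory inside a ball. We then reduce the system to finitely many modes.

\subsection{Memory and energy}
Let $\rho(s)=\int_{\R^2}\varphi(x',s)\,\dd x'$. This is an even probability density supported in $[-r,r]$.

\begin{lemma}\label{lem:G}
One has
\[
G(t,x)=-\frac1{8\pi^2}\int_{S^2}\Pi_n\,(\rho*\rho)'(t-n\cdot x)\,\dd n .
\]
Hence $G$ has bounded derivatives, $G(0,\cdot)=0$, and $G(t,x)=0$ for $|t|>|x|+2r$.
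\end{lemma}
\begin{proof}
By definition, $G(t,x)=(2\pi)^{-3}\int|\xi|^{-1}\hat\varphi(\xi)^2\,\Pi_\xi\sin(t|\xi|-x\cdot\xi)\,\dd\xi$. Write $\xi=sn$. Then $\hat\varphi(sn)=\hat\rho(s)$ and $\int_0^\infty s\hat\rho(s)^2\sin(su)\,\dd s=-\pi(\rho*\rho)'(u)$. At $t=0$ the integrand is odd in $n$.
\end{proof}

\begin{lemma}\label{lem:energy}
For a pseudo-trajectory let $\alpha^{\rm ret}(t)=\ii\eps\sum_{i,\nu}e_i\int_0^tv_i^\nu g^\nu_{s,q_i}\dd s$. Between jumps,
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\Big(\frac12\sum_im_i|v_i|^2+V+\langle\alpha^{\rm ret},|\xi|\alpha^{\rm ret}\rangle\Big)=\partial_tV+\sum_iv_i\cdot F_i .
\end{equation}
Moreover, \eqref{eq:SED} almost surely has a unique solution on $[0,\infty)$.
\end{lemma}
\begin{proof}
We have $A^{\rm ret}(t,\cdot)=A_{\alpha^{\rm ret}(t)}(t,\cdot)$. Since $\partial_tg=\ii|\xi|g$ and $G(0,\cdot)=0$, the derivative of the field energy is $\eps\sum_ie_iv_i\cdot\partial_tA^{\rm ret}(t,q_i)$. With \eqref{eq:lorentz} this gives \eqref{eq:energy}.

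Equation \eqref{eq:SED} is a Volterra system for $(q,p,v)$ with smooth coefficients, so it is locally well posed. Its solutions satisfy \eqref{eq:lorentz} with
\begin{equation}\label{eq:FZ}
F_i=\eps e_i(-\partial_tZ+v_i\times\curl Z)(t,q_i).
\end{equation}
By stationarity and the Borel--Cantelli lemma, $\partial_tZ$ grows at most linearly in $x$, locally uniformly in $t$. Gr\"onwall's inequality for the sum of the energy and $|q|^2$ then excludes blow-up.
\end{proof}

\subsection{Finitely many modes}\label{sec:trunc}
From here to the end of Section \ref{sec:gauss} we assume \eqref{A0} and \eqref{A1}. Let $\B=\{|x|\le R+2\}$. Fix a smooth $\chi$ with values in $[0,1]$, supported in the interior of $\B$ and equal to $1$ for $|x|\le R+1$.

Let $\mathfrak k\subset\mathfrak h$ be a finite-dimensional complex subspace with orthogonal projection $P$, and put
\[
\omega=\sup\big\{\|(1-P)\partial_{t,x}^\gamma g^\nu_{t,x}\|:\ |\gamma|\le6,\ 0\le t\le T,\ x\in\B,\ \nu=1,2,3\big\}.
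\]
By compactness, $\omega$ can be made arbitrarily small while $\mathfrak k$ contains any given finite set. We always take $\omega$ small in terms of all other parameters, including $\hbar$, $\eps$ and $T$.

We also add $M$ uncoupled modes, with $M$ chosen in Section \ref{sec:rec}. Thus $\mathfrak m=\mathfrak k\oplus\C^M$, and for $\alpha\in\mathfrak m$ the field $A_\alpha$ is that of the first component. For $z=(q,p,\alpha)\in\R^{6N}\times\mathfrak m$ let
\[
h(t,z)=\sum_i\frac1{2m_i}\big|p_i-\eps e_i\chi(q_i)A_\alpha(t,q_i)\big|^2+V(t,q).
\]
With $v_i=\dot q_i$, Hamilton's equation for the field is
\begin{equation}\label{eq:alpha}
\dot\alpha=-\ii\,\partial_{\bar\alpha}h=\ii\eps\sum_{i,\nu}e_i\chi(q_i)v_i^\nu\,Pg^\nu_{t,q_i}.
\end{equation}
The flow is global, because $|\partial_th|\le C|v||\alpha|+\|\partial_tV\|_\infty$ and $|\dot\alpha|\le C|v|$.

The kernel $G$ is now replaced by $G_P^{\nu\nu'}(t,x;s,x')=2\re\langle g^\nu_{t,x},\ii Pg^{\nu'}_{s,x'}\rangle$. For $t,s\in[0,T]$, $x,x'\in\B$ and $|\gamma|\le6$, Lemma \ref{lem:G} gives
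\begin{equation}\label{eq:GP}
|\partial^\gamma(G_P-G)|\le C\omega,\qquad\int_0^T\sup_{x,x'\in\B}|\partial^\gamma G_P(t,x;s,x')|\,\dd s\le C .
\end{equation}

We measure a field only by what it will do inside $\B$, using the seminorms
\[
|\alpha|_t=\max_{|\gamma|\le5}\ \sup_{[t,T]\times\B}|\partial^\gamma A_\alpha|,\qquad\|z\|_t=|q|+|p|+|\alpha|_t .
\]
They are nonincreasing in $t$. Let $z^0=(q^0,p^0,0)$ and
\[
J=c_*\eps^2T^{-2},
\]
where $c_*\in(0,1]$ is a small constant. A \emph{broken trajectory} is a right-continuous path $\bar z$ on a subinterval of $[0,T]$, with $\bar z(0)=z^0$, that follows the flow of $h$ except for jumps at positive integer times $k$. The jumps must satisfy $\|\bar z(k)-\bar z(k^-)\|_k\le J$.

\begin{lemma}\label{lem:broken}
If $\eps_0$ and $c_*$ are small enough, every broken trajectory satisfies $(\bar q,\bar v)(t)\in\K$ and $|\bar\alpha(t)|_t\le1$. In particular $\|\bar z(t)\|_t\le C_0$.
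\end{lemma}
\begin{proof}
As long as $|\bar q_i|\le R+1$ and $|\bar v_i|\le1$, equations \eqref{eq:alpha} and \eqref{eq:GP} give $|\bar\alpha(t)|_t\le C\eps+TJ\le1$. They also show that $A_{\bar\alpha(t)}$ and $A^{\rm ret}$ differ on $\{t\}\times\B$ by at most $CT\omega+TJ$, together with their first derivatives.

Differentiate $m_i\bar v_i=\bar p_i-\eps e_iA_{\bar\alpha}(t,\bar q_i)$. The term containing $\dot{\bar\alpha}$ is $O(\omega)$, since $G(0,\cdot)=0$. So \eqref{eq:lorentz} holds with $|F|\le CT(J+\omega)$. Each jump of $(\bar q,\bar v)$ is at most $CJ$. The defect is therefore at most $CT^2(J+\omega)\le\kappa\eps^2$, and \eqref{A1} keeps the path in $\K$.

Neither continuous motion nor a jump of size $CJ<\kappa$ can leave the larger region directly from $\K$. Hence the bounds hold on the whole interval.
\end{proof}

Now let $z(0)-z^0$ be normal and centered, with covariance $\frac\hbar2\mathrm{Id}$ in canonical coordinates. For the field these are $\sqrt2$ times the real and imaginary parts of the components of $\alpha$ in an orthonormal basis. Let $f_t^P$ be the law of $(q,p)(t)$ under the flow of $h$.

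\begin{lemma}\label{lem:conv}
One has $\E\|z(0)-z^0\|_0^6\le CT\hbar^3$. If $c_*$ is small enough, then for $t\le T$ and bounded continuous $b$,
\[
\limsup_{\omega\to0}\Big|\int b\,\dd f_t^P-\int b\,\dd f_t\Big|\le C\|b\|_\infty\,\hbar^3\eps^{-12}T^7 .
\]
\end{lemma}
\begin{proof}
Each derivative of $Z_P=A_{\alpha(0)}$ has variance at most $C\hbar$. Sobolev's inequality on time slabs of unit length gives the first claim, and also the same bound for $Z$.

Consider the event that $|(q,p)(0)-(q^0,p^0)|+\|Z\|_{C^5([0,T]\times\B)}\le TJ$. Its complement has probability at most $C\hbar^3\eps^{-12}T^7$. On the event, \eqref{eq:FZ} and \eqref{A1} keep the solution of \eqref{eq:SED} in $\K$, as in the previous proof.

Realize $Z$ as the sum of $Z_P$ and an independent Gaussian field. Then $Z-Z_P\to0$ in $C^2([0,T]\times\B)$, in probability, as $\omega\to0$. While $|q_i|\le R+1$, the truncated motion solves \eqref{eq:SED} with $(Z_P,G_P)$ in place of $(Z,G)$. By \eqref{eq:GP} and Gr\"onwall's inequality, it converges in probability on our event to the solution of \eqref{eq:SED}.
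\end{proof}

\section{Radiation records}\label{sec:rec}

This section is classical and deterministic. It involves a resolution $\tau>0$, which will be fixed in terms of the constants $C_0$. We put $\kappa_1=\kappa^2/(40N)$ and require
\[
3\tau\le\kappa_1,\qquad r\le r_0:=\tau,\qquad\eps_0\le\tau .
\]

\subsection{Transverse electromagnetic waves}
Fix a finite $\frac{\kappa}{4N}$-net $\mathcal N$ of $S^2$. For each $n\in\mathcal N$ choose a positively oriented orthonormal frame $(n_1,n_2,n)$, and put
\[
\lambda(x)=n_1\cdot x+\ii\,n_2\cdot x .
\]
Fix also a smooth nonincreasing function $\Theta$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Let $\mathcal L$ be the set of triples $\ell=(n,U,u)$ with
\[
n\in\mathcal N,\qquad U\in\{\re\lambda^m,\ \im\lambda^m:\ 1\le m\le N\},\qquad u\in\tau\mathbb Z\cap[0,T].
\]
It has $M\le CT$ elements. Put $\Theta_u(s)=\Theta((s-u)/\tau)$ and $\vartheta_u=\rho*\Theta_u$. The function $-\vartheta_u'$ is a probability density, supported in $[u-2\tau,u+2\tau]$ and bounded by $C_0/\tau$.

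\begin{lemma}\label{lem:waves}
For each $\ell\in\mathcal L$ there is $\beta_\ell\in\mathfrak h$ with $\|\beta_\ell\|\le CT^{N+3/2}$ such that
\begin{equation}\label{eq:wave}
A_{\beta_\ell}(t,x)=\vartheta_u(t-n\cdot x)\,\nabla U(x)\qquad\text{on }[0,T]\times\B .
\end{equation}
In particular $A_{\beta_\ell}=0$ on $[k_\ell,T]\times\B$, where $k_\ell=\lceil u+R+3\rceil$.
\end{lemma}
\begin{proof}
Let $\tilde U$ be the homogeneous harmonic conjugate of $U$ in the plane $n^\perp$. Then $\psi=\Theta_u(t-n\cdot x)\tilde U(x)$ solves the wave equation, and the Cauchy--Riemann equations give $\curl(\psi n)=\Theta_u(t-n\cdot x)\nabla U$.

Multiply the Cauchy data of $\psi$ at $t=0$ by a smooth cutoff that equals $1$ for $|x|\le T+R+3$ and $0$ for $|x|\ge T+R+4$. Let $\psi_1$ be the resulting solution. It agrees with $\psi$ for $0\le t\le T$ and $|x|\le R+3$. Let $\beta_\ell$ be the amplitude of the divergence-free wave $\mathcal A=\curl(\psi_1n)$. Then
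\[
2\|\beta_\ell\|^2=\|\mathcal A(0)\|_{\dot H^{1/2}}^2+\|\partial_t\mathcal A(0)\|^2_{\dot H^{-1/2}}\le\|\psi_1(0)\|_{H^2}^2+\|\partial_t\psi_1(0)\|_{H^1}^2\le CT^{2N+3}.
\]
Finally, $A_{\beta_\ell}=\varphi*\mathcal A$. In each plane orthogonal to $n$, the function $\varphi$ is radial and $\nabla U$ is harmonic. The mean value property therefore gives \eqref{eq:wave}.
\end{proof}

We require $\mathfrak k$ to contain all $\beta_\ell$. Choose vectors $\beta'_\ell\in\C^M$ whose Gram matrix is the complex conjugate of that of the $\beta_\ell$. The vectors $\tilde\beta_\ell=\beta_\ell\oplus\beta'_\ell\in\mathfrak m$ then have a real Gram matrix, and $\|\tilde\beta_\ell\|^2=2\|\beta_\ell\|^2$. The \emph{records} are the linear functions
\[
Y_\ell(z)=2\im\langle\tilde\beta_\ell,\alpha\rangle .
\]
They Poisson commute, which is the only purpose of the extra modes. By \eqref{eq:alpha}, wherever all $\chi(q_i)=1$,
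\begin{equation}\label{eq:Ydot}
\dot Y_\ell=\eps\sum_je_j\,v_j\cdot A_{\beta_\ell}(t,q_j).
\end{equation}

\subsection{Observability of the linearized motion}
The next proposition says that a perturbation which leaves the final values of the records unchanged does not grow.

\begin{prop}\label{prop:obs}
Let $\tau$, and then $\eps_0$, be small enough. Let $\bar z$ be a broken trajectory on $[0,t]$. Let $\delta z$ be a continuous solution of Hamilton's equations linearized along $\bar z$, and suppose that $Y_\ell(\delta z(t))=0$ whenever $k_\ell\le t$. Then
\[
\|\delta z(t)\|_t\le C\,\mathcal I,\qquad\text{where}\quad\mathcal I=\|\delta z(0)\|_0+\eps^{-1}\max_{\ell\in\mathcal L}|Y_\ell(\delta z(0))| .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:broken}, the cutoff $\chi$ plays no role. The jumps of $(\bar q,\bar p)$ have total size at most $TJ\le\tau^2$. Put
\[
X=\sup_{[0,t]}\big(|\delta q|+|\delta p|+|\delta\dot q|\big),\qquad L=2R+5 .
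\]

\emph{Step 1: the linearized equations.} Linearizing \eqref{eq:alpha} gives
\[
\delta\dot\alpha=\ii\eps\sum_{j,\nu}e_jP\big(\delta\dot q_j^\nu+\bar v_j^\nu\,\delta q_j\cdot\nabla_x\big)g^\nu_{s,\bar q_j}.
\]
By \eqref{eq:GP}, for small $\eps_0$,
\begin{equation}\label{eq:dalpha}
|\delta\alpha(s)|_s\le\mathcal I+C\eps X\le\mathcal I+X .
\end{equation}
In the linearized equations for $q$ and $p$, every term that involves the field carries a factor $\eps$. Using $|\bar\alpha(s)|_s\le1$ and $\eps\le\tau$, we obtain
\begin{equation}\label{eq:lin}
\max_j|m_j\delta\dot q_j-\delta p_j|+\big|\delta\dot p+\nabla_q^2V(s,\bar q)\,\delta q\big|\le C_0\tau(X+\mathcal I).
\end{equation}

In Steps 2--4 we fix a particle $i$ and a time $s_0\in[L,t-L]$, and prove
\begin{equation}\label{eq:goal}
|\delta q_i(s_0)|\le C_0(\tau X+\mathcal I).
\end{equation}

\emph{Step 2: a light ray that misses the other charges.} Let $x_0=\bar q_i(s_0)$. Call a unit vector $n$ \emph{bad} if for some $j\ne i$ and $s\in[0,t]$,
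\[
|\bar q_j(s)-x_0-(s-s_0)n|\le2\kappa_1 .
\]
We have $|\bar q_j(s)-\bar q_j(s')|\le(1-\kappa)|s-s'|+\kappa_1$. For a bad $n$ it follows that $\kappa\le|\bar q_j(s_0)-x_0|\le2|s-s_0|+3\kappa_1$. Hence $|s-s_0|\ge\kappa/4$.

Suppose that $n$ and $n'$ are bad for the same $j$, with times $s$ and $s'$ on the same side of $s_0$. Then
\[
|s-s'|\le|(s-s_0)n-(s'-s_0)n'|\le(1-\kappa)|s-s'|+5\kappa_1 .
\]
So the first two quantities are at most $5\kappa_1/\kappa$, and $|n-n'|\le40\kappa_1/\kappa^2=1/N$. The bad directions therefore lie in $2(N-1)$ sets of diameter at most $1/N$.

Take $2N$ equally spaced points on a great circle orthogonal to $\delta q_i(s_0)$, and replace each by a nearest point of $\mathcal N$. The new points have mutual distances at least $3/(2N)$, so one of them is not bad. Call it $n$. It satisfies $|n\cdot\delta q_i(s_0)|\le\frac\kappa4|\delta q_i(s_0)|$. Define
\[
u_j(s)=s-n\cdot\bar q_j(s),\qquad w_j=\delta q_j+\frac{n\cdot\delta q_j}{1-n\cdot\bar v_j}\,\bar v_j .
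\]
Since $1-n\cdot\bar v_i\ge\kappa$, we have
\begin{equation}\label{eq:w}
|\lambda(w_i(s_0))|\ge\tfrac12|\delta q_i(s_0)| .
\end{equation}
The component of $\bar q_j(s)-x_0-(s-s_0)n$ along $n$ is $u_i(s_0)-u_j(s)$. As $n$ is not bad, for $j\ne i$,
\begin{equation}\label{eq:sep}
|u_j(s)-u_i(s_0)|\le\kappa_1\quad\Longrightarrow\quad|\lambda(\bar q_j(s))-\lambda(x_0)|\ge\kappa_1 .
\end{equation}

\emph{Step 3: the value of a record.} Choose $u\in\tau\mathbb Z$ with $|u-u_i(s_0)|\le\tau$. Our choice of $L$ gives $R+1\le u\le t-R-4$. Hence, for each $U$, the triple $\ell=(n,U,u)$ lies in $\mathcal L$ and has $k_\ell\le t$. Linearize \eqref{eq:Ydot} and use \eqref{eq:wave}. The terms containing the Hessian of $U$ combine into a time derivative, and between jumps we find
\[
\frac1\eps\frac{\dd}{\dd s}Y_\ell(\delta z)=\frac{\dd}{\dd s}\sum_je_j\,\delta q_j\cdot A_{\beta_\ell}(s,\bar q_j)-\sum_je_j\,\vartheta_u'(u_j)\,\dot u_j\,\nabla U(\bar q_j)\cdot w_j .
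\]
Integrate over $[0,t]$. Both $Y_\ell(\delta z)$ and $A_{\beta_\ell}$ vanish at time $t$. The terms at time $0$ are at most $C_0\mathcal I$. The jumps of $\bar q$ contribute at most $C_0\tau^{-1}\tau^2X$. Thus
\begin{equation}\label{eq:rec}
\Big|\sum_je_j\int_0^t\big(-\vartheta_u'(u_j)\,\dot u_j\big)\,\nabla U(\bar q_j)\cdot w_j\,\dd s\Big|\le C_0(\tau X+\mathcal I).
\end{equation}

We have $\kappa\le\dot u_j\le2$, and the jumps of $u_j$ have total size at most $\tau^2$. Also $u_j(0)<u-2\tau$ and $u_j(t)>u+2\tau$. So the nonnegative weight $-\vartheta_u'(u_j)\dot u_j$ has integral within $C_0\tau$ of $1$. It is supported in the nonempty set $S_j=\{s:|u_j(s)-u|\le2\tau\}$, whose diameter is at most $5\tau/\kappa$.

On $S_j$ the functions $\bar q_j$ and $\bar v_j$ oscillate by at most $C_0\tau$. For $\bar v_j$ this follows from $|\dot{\bar p}|\le C_0$ and $|m_j\bar v_j-\bar p_j|\le C_0\eps$. Therefore $\nabla U(\bar q_j)\cdot w_j$ oscillates by at most $C_0\tau X$ on $S_j$.

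\emph{Step 4: interpolation.} Pick $s_j\in S_j$, with $s_i=s_0$, and put $\lambda_j=\lambda(\bar q_j(s_j))$. Apply \eqref{eq:rec} to $U=\re\lambda^m$ and $U=\im\lambda^m$. Since $\nabla(\lambda^m)\cdot w=m\lambda^{m-1}\lambda(w)$, we get
\[
\Big|\sum_je_j\,\lambda_j^{m-1}\,\lambda(w_j(s_j))\Big|\le C_0(\tau X+\mathcal I),\qquad m=1,\dots,N .
\]
Combine these $N$ sums using the coefficients of the polynomial $\zeta\mapsto\prod_{j\ne i}(\zeta-\lambda_j)$, which are bounded by $C_0$. Only the term $j=i$ survives. By \eqref{eq:sep} and $3\tau\le\kappa_1$, its modulus is at least $|e_i|\kappa_1^{N-1}|\lambda(w_i(s_0))|$. With \eqref{eq:w} this proves \eqref{eq:goal}.

\emph{Step 5: conclusion.} Let $s_0\in[L,t-L-1]$. By \eqref{eq:lin},
\[
\big|m_i\big(\delta q_i(s_0+\sqrt\tau)-\delta q_i(s_0)\big)-\sqrt\tau\,\delta p_i(s_0)\big|\le C_0\tau(X+\mathcal I).
\]
Together with \eqref{eq:goal}, this gives $|\delta q(s_0)|+|\delta p(s_0)|\le C_0(\sqrt\tau X+\mathcal I/\sqrt\tau)$. The same bound holds trivially at $s_0=0$.

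Every $s\in[0,t]$ comes at most $2L+1$ after one of these times $s_0$. So \eqref{eq:lin} and Gr\"onwall's inequality yield
\[
X\le C_0\big(\sqrt\tau\,X+\mathcal I/\sqrt\tau\big).
\]
We now fix $\tau$ so that $C_0\sqrt\tau\le\frac12$. Then $X\le C\mathcal I$, and \eqref{eq:dalpha} completes the proof.
\end{proof}

\section{Derivation of the Gaussian approximation}\label{sec:gauss}

We now build an approximate wave function which is Gaussian once the completed records are fixed. Throughout this section
\begin{equation}\label{eq:sigma}
\mathcal E=\hbar^{1/2}\eps^{-3}T^{3N+6},\qquad\sigma=C_1\hbar^{1/2}\eps^{-1}T^{N+5/3},
\end{equation}
where $C_1\ge1$ is fixed in Lemma \ref{lem:width}. Note that $T\sigma^3/\hbar=C_1^3\mathcal E$. We assume that $\mathcal E\le1/C_1$, so that
\begin{equation}\label{eq:small}
\hbar\le\sigma^2\le1,\qquad J^{-3}\le C/\hbar .
\end{equation}

\subsection{Conditioned wave packets}
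Order the vectors $\tilde\beta_\ell$ by increasing $k_\ell$ and apply the Gram--Schmidt procedure, omitting dependent vectors. Their Gram matrix is real. We therefore obtain orthonormal vectors $\mathsf f_1,\mathsf f_2,\dots$ and integers $0=d_0\le d_1\le\cdots$ such that $\mathsf f_1,\dots,\mathsf f_{d_k}$ have the same \emph{real} span as $\{\tilde\beta_\ell:k_\ell\le k\}$. Complete them to an orthonormal basis of $\mathfrak m$, and introduce canonical coordinates by
\[
\alpha=2^{-1/2}\sum_j(y_j+\ii\eta_j)\,\ii\mathsf f_j .
\]
Then $y_j=\sqrt2\im\langle\mathsf f_j,\alpha\rangle$ and $\partial_{\eta_j}A_\alpha=-2^{-1/2}A_{\mathsf f_j}$. This gives two properties.
\begin{enumerate}
\item[(a)] The coordinates $y_1,\dots,y_{d_k}$ span the same linear functions as the records with $k_\ell\le k$.
\item[(b)] On $[k,T]\times\B$ the field $A_\alpha$ does not depend on $\eta_1,\dots,\eta_{d_k}$. Hence neither do $h(t,\cdot)$ and $\|\cdot\|_t$ for $t\ge k$.
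\end{enumerate}

For $k\le t<k+1$ we call $y=(y_1,\dots,y_{d_k})$ the \emph{frozen} variables. We write $\zeta$ for the remaining canonical pairs, which include $(q,p)$. By (b), $y$ is conserved and $\zeta$ follows the Hamiltonian flow of $h(t,y,\cdot)$.

We use the Schr\"odinger representation in which $q$ and all $y_j$ are positions:
\[
\mathscr H\otimes\Gamma_{\rm s}(\C^M)=L^2(\R^D)\otimes\Gamma_{\rm s}(\mathfrak k^\perp),\qquad D=3N+\dim\mathfrak m .
\]
With the extra modes in their vacuum, the initial state is $\Phi(0)\otimes\Omega$. Here $\Phi(0)$ is a Gaussian wave packet whose Wigner function is the law of $z(0)$.

We define $\Phi(t)\in L^2(\R^D)$ inductively. For each value of the frozen variables, the fiber $\Phi(t;y,\cdot)$ will be either zero or a Gaussian wave packet.
\begin{itemize}
\item On $[k,k+1)$, let the center $\bar\zeta(t)$ of a nonzero fiber follow the flow of $h(t,y,\cdot)$. Let $h_2$ be the Taylor polynomial of degree two of $h(t,y,\cdot)$ at $\bar\zeta(t)$. The fiber solves $\ii\hbar\partial_t\Phi=h_2^w\Phi$.
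\item At time $k+1$, freeze also $y_{d_k+1},\dots,y_{d_{k+1}}$. By Lemma \ref{lem:gauss}(iii), each fiber splits into Gaussian fibers, and the center jumps to a conditional mean. Set the new fiber to zero if the $\|\cdot\|_{k+1}$ seminorm of this jump exceeds $J$. The jump includes the components along the newly frozen variables.
\end{itemize}
All these objects are Borel functions of $y$, and $\|\Phi(t)\|\le1$.

The successive centers that lead to a nonzero fiber form a broken trajectory $\bar z$. The momenta conjugate to frozen variables may be continued by Hamilton's equations, as nothing depends on them. For such a fiber, let $\delta\zeta$ be the random vector $\zeta-\bar\zeta(t)$, where $\zeta$ is distributed according to the normalized Wigner function. We regard $\delta\zeta$ as a point of the full phase space with vanishing frozen components.

\begin{lemma}\label{lem:width}
If $C_1$ is large enough, then $\E\|\delta\zeta\|_t^6\le\sigma^6$ for every nonzero fiber and every $t\le T$. The part of $\Phi$ discarded at any integer time has norm at most $C\sigma^3/\hbar$.
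\end{lemma}
\begin{proof}
Fix the fiber, and hence $\bar z$. Let $\delta z$ solve the equations linearized along $\bar z$, with $\delta z(0)$ centered normal of covariance $\frac\hbar2\mathrm{Id}$. We claim that, for $k\le t<k+1$, the law of $\delta\zeta$ is that of the $\zeta$-part of $\delta z(t)$ conditioned on $\delta y_j(t)=0$ for all $j\le d_k$.

This follows by induction. On $[k,k+1)$ these $\delta y_j$ are constant, by (b). When they vanish, the $\zeta$-part follows the linear part of the flow of $h_2$, and so does the centered Wigner function. At time $k+1$ both laws are conditioned on the same new variables. The conditional covariance of a normal law does not depend on the values of the conditioning variables, so the claim follows.

Conditioning amounts to replacing $\delta z(0)$ by its orthogonal projection onto the subspace defined by the constraints. On that subspace Proposition \ref{prop:obs} applies, by (a). The quantity $\mathcal I$ is a seminorm of $\delta z(0)$, so by Jensen's inequality the projection does not increase $\E\,\mathcal I^6$. Lemmas \ref{lem:conv} and \ref{lem:waves} now give
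\[
\E\|\delta\zeta\|_t^6\le C\big(T\hbar^3+\eps^{-6}M\hbar^3T^{6N+9}\big)\le\sigma^6 .
\]

By continuity the same bound holds just before an integer time. The jump of the center is a conditional expectation of $\delta\zeta$, so the sixth moment of its seminorm is also at most $\sigma^6$. The discarded part therefore has squared norm at most $(\sigma/J)^6$. We conclude by \eqref{eq:small}.
\end{proof}

\subsection{The quantum error}
Let $\Psi_{\rm I}(t)$ be $e^{\ii tH_{\rm f}/\hbar}\Psi(t)$ tensored with the vacuum of the extra modes. It solves $\ii\hbar\dot\Psi_{\rm I}=H_{\rm I}(t)\Psi_{\rm I}$, where
\[
H_{\rm I}(t)=\sum_i\frac1{2m_i}\big(\hat p_i-\eps e_i\hat A(t,q_i)\big)^2+V(t,q).
\]

\begin{prop}\label{prop:quantum}
For $t\le T$ one has $\|\Psi_{\rm I}(t)-\Phi(t)\otimes\Omega\|\le C\mathcal E$.
\end{prop}
\begin{proof}
Split $\hat A=\hat A_P+\hat A_\perp$ according to $g=Pg+(1-P)g$. Both parts are divergence free. Let $H_P$ be $H_{\rm I}$ with $\hat A_P$ in place of $\hat A$, and put $\chi_N(q)=\prod_i\chi(q_i)$. By (b), on $\{q\in\B^N\}$ the differential operator $H_P$ contains no derivative in the frozen variables. It thus acts on each fiber separately. Let $\phi$ be a normalized nonzero fiber.

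\emph{Taylor remainder.} For a parameter $x\in\B$ write
\[
\hat p_i-\eps e_i\hat A_P(t,x)=\pi(x)+\Lambda(x),\qquad\pi(x)=\bar p_i-\eps e_iA_{\bar\alpha}(t,x).
\]
The components of $\Lambda(x)$ are linear observables of mean zero in $\phi$. For $|\gamma|\le5$, Lemmas \ref{lem:broken} and \ref{lem:width} give $|\partial^\gamma\pi(x)|\le C$ and $\|\partial^\gamma\Lambda(x)\phi\|\le C\sigma$. They also give $\|(q-\bar q)\phi\|\le\sigma$. Put
\[
K_0(x)=|\pi(x)|^2,\qquad K_1(x)=2\pi(x)\cdot\Lambda(x),\qquad K_2(x)=\Lambda(x)\cdot\Lambda(x).
\]
Since $\hat A_P$ is divergence free, $(\hat p_i-\eps e_i\hat A_P(t,q_i))^2\phi$ is obtained by forming $\sum_aK_a(x)\phi$ and then setting $x=q_i$.

Expand $K_a(x)$ at $x=\bar q_i$ to order $2-a$, and $V$ at $\bar q$ to order two. After division by $2m_i$ and summation over $i$, the polynomial terms give exactly $h_2^w\phi$. Indeed, the only possible ordering correction is a multiple of $\operatorname{div}\pi=0$.

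By Taylor's formula and the embedding $H^2(\B)\subset L^\infty(\B)$ for Hilbert space valued functions of $x$, the norm on $\{q\in\B^N\}$ of the remainder for $K_a$ is at most
\[
C\max_{|\gamma|\le5}\ \sup_{x\in\B}\big\|\,|q_i-\bar q_i|^{3-a}\,\partial^\gamma K_a(x)\phi\big\| .
\]
This is bounded by a sum of norms of products of three centered linear observables applied to $\phi$. By Lemma \ref{lem:gauss}(iv), it is at most $C\sigma^3$. The same holds for the remainder of $V$. Thus $\|\chi_N(H_P-h_2^w)\phi\|\le C\sigma^3$.

\emph{Cutoff and omitted modes.} Write $\hat\pi_i=\hat p_i-\eps e_i\hat A_P(t,q_i)$. Then
\[
[H_P,\chi_N]=-\sum_i\frac1{2m_i}\big(2\ii\hbar\nabla_{q_i}\chi_N\cdot\hat\pi_i+\hbar^2\Delta_{q_i}\chi_N\big).
\]
The coefficients are supported where $|q-\bar q|\ge1$. The same estimates therefore give $\|[H_P,\chi_N]\phi\|\le C\hbar\sigma\le C\sigma^3$. Next,
\[
H_{\rm I}-H_P=\sum_i\frac1{2m_i}\big(-2\eps e_i\hat A_\perp(t,q_i)\cdot\hat\pi_i+\eps^2e_i^2\hat A_\perp(t,q_i)^2\big).
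\]
Applied to $\chi_N\phi\otimes\Omega$, this has norm at most $C\omega\le\sigma^3$. Integrating over $y$, we find that $\Xi=\chi_N\Phi\otimes\Omega$ satisfies, between integer times,
\begin{equation}\label{eq:resid}
\|(\ii\hbar\partial_t-H_{\rm I})\Xi\|\le C\sigma^3 .
\end{equation}

\emph{Duhamel's formula.} The vector $\Xi$ need not be smooth in $y$. Nevertheless $\langle H_{\rm I}\psi,\Xi\rangle=\langle\psi,H_{\rm I}\Xi\rangle$ for all $\psi$ in the domain of $H_0$, with $H_{\rm I}\Xi$ defined fiberwise. For tensor products of Schwartz functions and finite-particle vectors, this is integration by parts in the variables that are not frozen. Such vectors in the domain span a core for $H_0$, and $H_{\rm I}(t)$ is $H_0$-bounded, so the identity extends.

Pairing $\Xi$ with exact solutions in the domain, and using unitarity, we see from \eqref{eq:resid} that $\|\Psi_{\rm I}-\Xi\|$ grows by at most $C\sigma^3/\hbar$ on each unit interval. By Lemma \ref{lem:width}, it grows by at most $C\sigma^3/\hbar$ at each integer time. Finally, $\|(1-\chi_N)\Phi\|\le\sigma^3$ at times $0$ and $t$. The total is at most $CT\sigma^3/\hbar\le C\mathcal E$.
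\end{proof}

\subsection{The classical error}
Let $\mathsf w(t;y,\zeta)\ge0$ be the Wigner function of the unnormalized fiber $\Phi(t;y,\cdot)$. Let $\mathsf F(t;y,\zeta)$ be the density of $(y,\zeta)$ under the flow of $h$, started from $z(0)$.

\begin{prop}\label{prop:classical}
For $t\le T$ one has $\|\mathsf F(t)-\mathsf w(t)\|_{L^1}\le C\mathcal E$.
\end{prop}
\begin{proof}
The two functions agree at time zero. Between integer times, and for each $y$, $\mathsf F$ is transported by the flow of $h(t,y,\cdot)$ and $\mathsf w$ by the flow of $h_2$. The first flow preserves volume. So the $L^1$ distance grows at a rate at most $\|\{h-h_2,\mathsf w\}\|_{L^1}$.

From the formula for $h$ we have
\[
|\dd^3h(t,z)[z_1,z_2,z_3]|\le C(1+\|z\|_t)^2\|z_1\|_t\|z_2\|_t\|z_3\|_t .
\]
Since $\|\bar z\|_t\le C_0$, it follows that
\[
|\dd(h-h_2)(\bar z+\delta\zeta)[\zeta']|\le C(1+\|\delta\zeta\|_t)^2\|\delta\zeta\|_t^2\,\|\zeta'\|_t .
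\]
By Lemma \ref{lem:gauss}(v), Lemma \ref{lem:width} and H\"older's inequality, the bracket has $L^1$ norm at most $C\sigma^3/\hbar$ on a normalized fiber. The total mass of the fibers is at most one.

At an integer time, both functions are integrated over the momenta conjugate to the newly frozen variables. This does not increase their distance. Then $\mathsf w$ loses a mass at most $C\sigma^3/\hbar$, by Lemma \ref{lem:width}. The sum of all contributions is at most $CT\sigma^3/\hbar$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We choose $r_0=\tau$, then $\eps_0$ and $c_*$, as in Sections \ref{sec:NM} and \ref{sec:rec}. If $\mathcal E>1/C_1$, the claim holds with $\mathsf m_t=0$. Assume therefore that $\mathcal E\le1/C_1$.

The reduced particle state of a normalized fiber is a Gaussian state. Its Wigner function is the $(q,p)$-marginal of the Wigner function of the fiber. Its mean is bounded by $C_0$ and its covariance by $\sigma^2\le1$. Let $\mathsf m_t^P$ be the distribution of this state under the measure $\|\Phi(t;y,\cdot)\|^2\dd y$.

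The factor $e^{\ii tH_{\rm f}/\hbar}$ does not change the state of the particles. Partial traces and marginals are contractions. So Propositions \ref{prop:quantum} and \ref{prop:classical} give
\[
\Big\|\varrho_t-\int\Gamma\,\dd\mathsf m_t^P\Big\|_{\rm tr}+\Big\|f_t^P-\int W_\Gamma\,\dd\mathsf m_t^P\Big\|_{\rm TV}\le C\mathcal E .
\]

For fixed $\hbar$, the uncertainty relation also bounds the covariances from below. The Gaussian states concerned thus lie in a compact set, on which $\Gamma$ is continuous in trace norm and $W_\Gamma$ is continuous in $L^1$. Let $\mathsf m_t$ be a weak limit point of $\mathsf m_t^P$ as $\omega\to0$. Both mixtures converge in norm along the corresponding sequence.

Testing against bounded continuous functions and using Lemma \ref{lem:conv}, we obtain \eqref{eq:main}, because $\hbar^3\eps^{-12}T^7\le\mathcal E$. Finally, \eqref{eq:obs} follows from $\Tr[\Gamma b^w]=\int b\,W_\Gamma$.
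\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:energy}]
Consider a pseudo-trajectory with defect at most $\kappa'\eps^2$, where $\kappa'\le\kappa$. The field energy in \eqref{eq:energy} is continuous, nonnegative and initially zero. A jump of size at most one from a point of $\K_\kappa$ changes $E$ by at most $C_0$ times its size. Hence, as long as the path has stayed in $\K_\kappa$,
\[
E(q,v)\le E(q^0,v^0)+C_0\kappa'\eps^2 .
\]
Choose $\kappa'$ with $C_0\kappa'\le\mu/2$. By continuity the path then never leaves the sublevel set, and this set is contained in $\K_\kappa\subset\K_{\kappa'}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
We use the familiar mechanism of a packet stretched at a hyperbolic point until it feels a cubic term; compare \cite{ZP,CR}. Choose a smooth $V\ge-\frac18$ that equals $1$ outside a ball and equals
\[
\tfrac12(-q_1^2+q_2^2+q_3^2)+q_1^3
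\]
near the origin. In this proof, indices denote Cartesian components. The hypotheses of Proposition \ref{prop:energy} hold with $\mu=\frac18$.

Let $K=\frac12(|p|^2-q_1^2+q_2^2+q_3^2)$, and put
\[
u=\frac{p_1+q_1}{\sqrt{2\hbar}},\qquad s=\frac{p_1-q_1}{\sqrt{2\hbar}},\qquad\theta(t)=\frac{\hbar^{1/2}(e^{3t}-1)}{6\sqrt2},\qquad b_\hbar=\exp(\ii e^Ts).
\]
Then $[\hat u,\hat s]=\ii$ and $q_1=\sqrt{\hbar/2}\,(u-s)$. The flow of $K$ multiplies $u$ by $e^t$ and $s$ by $e^{-t}$. The operator $b_\hbar^w$ is unitary. Also $e^T=\hbar^{-1/6}$, so that $\eps e^T\to0$ and $\theta(T)\to\theta_*=1/(6\sqrt2)$.

\emph{Quantum side.} Write $\Psi(0)=\phi_0\otimes\Omega$ and let $\phi(t)=e^{-\ii tK^w/\hbar}e^{-\ii\theta(t)\hat u^3}\phi_0$. We have $\hbar\dot\theta=(\hbar/2)^{3/2}e^{3t}$, and $V$ differs from the polynomial above by at most $C|q|^4$. For $t\le T$ it follows that
\[
\hbar^{-1}\big\|(\ii\hbar\partial_t-H)(\phi(t)\otimes\Omega)\big\|\le C\big(\hbar^{1/2}e^t+\hbar e^{4t}+\eps e^t\big).
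\]
The three terms come from the part of $q_1^3$ that contains $s$, from the quartic error, and from the field. The integral over $[0,T]$ is $O(\hbar^{1/3}+\eps e^T)=o(1)$.

In the representation where $\hat u$ is diagonal, $e^{\ii\hat s}$ is the unit shift. Therefore
\[
\Tr[\varrho_Tb_\hbar^w]\longrightarrow\pi^{-1/2}\int e^{-u^2-1/4}e^{-\ii\theta_*(3u^2+1/4)}\dd u=e^{-\ii\theta_*/4}\,e^{-1/4}(1+3\ii\theta_*)^{-1/2}.
\]

\emph{Classical side.} Along \eqref{eq:SED}, put $\mathsf U=e^{-t}u$, $\mathsf S=e^ts$ and $\mathsf R=\hbar^{-1/2}|(q_2,p_2,q_3,p_3)|$. Let $Q\ge1$. By stationarity, with probability at least $1-CQ^{-2}$ these three quantities are initially at most $Q$ in modulus, and
\[
\sup_{|x|\le1}(|Z|+|\nabla Z|)(t,x)\le Q\hbar^{1/2}(1+T-t)\qquad\text{for all }t\in[0,T].
\]
On this event, and as long as $|\mathsf U|,|\mathsf S|,\mathsf R\le4Q^2$, Lemma \ref{lem:G} gives $|v|\le C_Q\hbar^{1/2}e^t$ for small $\hbar$. The field terms in \eqref{eq:SED} are then at most $C_Q\eps\hbar^{1/2}(1+T-t)$. Consequently
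\[
|\dot{\mathsf U}|+|\dot{\mathsf R}|+|\dot{\mathsf S}+3\dot\theta\,\mathsf U^2|\le C_Q\big(\hbar^{1/2}e^t+\hbar e^{4t}+\eps e^t(1+T-t)\big).
\]
The right-hand side has integral $o(1)$ over $[0,T]$. So the assumed bounds persist up to time $T$.

Since $Q$ is arbitrary, $\mathsf S(T)-\mathsf S(0)+3\theta_*\mathsf U(0)^2\to0$ in probability. The variables $\mathsf U(0)$ and $\mathsf S(0)$ are independent, centered and normal with variance $\frac12$. Hence
\[
\int b_\hbar\,\dd f_T=\E\,e^{\ii\mathsf S(T)}\longrightarrow e^{-1/4}(1+3\ii\theta_*)^{-1/2}.
\]
The two limits differ, because $e^{-\ii\theta_*/4}\ne1$.
\end{proof}

\appendix
\section{Gaussian calculus}\label{app}

A \emph{Gaussian wave packet} on $\R^d$ is a function $c\exp(-x\cdot Bx+l\cdot x)$, where $c\ne0$, $l\in\C^d$, and $B$ is complex symmetric with $\re B>0$. Its center is the mean of its normalized Wigner function. Let $\mathsf J$ be the standard symplectic matrix, so that $\{a,b\}=\nabla a\cdot\mathsf J\nabla b$. No constant below depends on $d$.

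\begin{lemma}\label{lem:gauss}
Let $\phi$ be a normalized Gaussian wave packet, with Wigner function $W$ and center $\bar\zeta$.
\begin{enumerate}
\item[(i)] $W$ is a normal density, and its covariance satisfies $\Sigma\mathsf J\Sigma=\frac{\hbar^2}4\mathsf J$.
\item[(ii)] Under the Weyl quantization of a real, time-dependent polynomial of degree two, $\phi$ remains a Gaussian wave packet, and $W$ is transported by the classical flow.
\item[(iii)] Write $x=(x',x'')$. Each slice $\phi(x',\cdot)$ is a Gaussian wave packet. Its Wigner function is the integral of $W$ over the momenta conjugate to $x'$. After normalization it is thus the conditional law of the remaining pairs given $x'$.
\item[(iv)] If $\Lambda_1,\dots,\Lambda_n$ are quantizations of real linear functions of $\zeta-\bar\zeta$, then
\[
\|\Lambda_1\cdots\Lambda_n\phi\|\le C_n\prod_j\|\Lambda_j\phi\| ,
\]
and $\|\Lambda_j\phi\|^2$ is the variance of the symbol of $\Lambda_j$ under $W$.
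\item[(v)] There is a linear map $\mathsf T$ such that, under $W$, the vector $\mathsf T(\zeta-\bar\zeta)$ has the same law as $\zeta-\bar\zeta$, and for every $C^1$ function $a$,
\[
\{a,W\}(\zeta)=-\frac2\hbar\,W(\zeta)\;\dd a(\zeta)\big[\mathsf T(\zeta-\bar\zeta)\big].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (i) and (ii) are standard; see \cite[Ch.~4]{Fol} and \cite{CR}. Statement (iii) follows from the definition of the Wigner function and Fourier inversion.

For (iv), Wick's formula writes the squared norm as a sum, over pairings, of products of factors $\langle\Lambda_i\phi,\Lambda_j\phi\rangle$. Apply the Cauchy--Schwarz inequality to each factor. The last assertion holds because the Weyl symbol of $\Lambda_j^2$ is the square of the symbol of $\Lambda_j$.

For (v), take $\mathsf T=\frac\hbar2\mathsf J\Sigma^{-1}$ and use $\nabla W=-W\,\Sigma^{-1}(\zeta-\bar\zeta)$. By (i), the covariance of $\mathsf T(\zeta-\bar\zeta)$ is $\frac{\hbar^2}4\mathsf J\Sigma^{-1}\mathsf J^{\top}=\Sigma$.
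\end{proof}

\end{document}
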